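\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title{Sharp commutator estimates\\ for Riesz energies on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the commutator estimate for Coulomb and Riesz modulated energies on compact Riemannian manifolds, with an additive error of optimal order. For Coulomb and more singular interactions the manifold may have a boundary, the vector field enters only through its deformation tensor, and no curvature bound enters the constants.

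On closed manifolds we also treat all exponents $0\le s<d$, commutators of every order, and kernels that need not be positive definite. Chordal and geodesic Riesz kernels are included. This gives quantitative mean-field limits for gradient flows, Hamiltonian flows, and Newton's equations with monokinetic data.

The main estimate is proved by extending the charge with the heat semigroup and integrating by parts. The resulting integrals are controlled by De Giorgi--Nash--Moser theory.
\end{abstract}

\tableofcontents

\section{Introduction: the Coulomb commutator}

This paper carries the modulated energy method for singular particle systems from flat space to compact manifolds. The method rests on one inequality: the derivative of the energy along a transport is bounded by the energy itself. In $\mathbb R^d$ this is due to Serfaty \cite{Se}, and the optimal error term was found in \cite{RS,HRS1}. To our knowledge both the inequality and the mean-field limit have remained open for Riesz interactions on curved manifolds. Basic examples are electrons confined to a surface in $\mathbb R^3$ and surface quasi-geostrophic vortices on a sphere.

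Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d\ge2$, possibly with boundary, and let $\rho$ be its distance. Let $L=-\Delta$, with Neumann conditions, and let $P_t=e^{-tL}$ have kernel $p_t(x,y)=p_t^x(y)$. For $0\le s<d$ put $\alpha=(d-s)/2$ and
\[
G(x,y)=\int_0^\infty t^{\alpha-1}\big(p_t(x,y)-|M|^{-1}\big)\,dt .
\]
This is the kernel of $\Gamma(\alpha)L^{-\alpha}$. Near the diagonal it is comparable to $\rho^{-s}$, or to $\log(1/\rho)$ if $s=0$. The Coulomb case is $s=d-2$, that is, $\alpha=1$.

Let $x_1,\dots,x_N\in M$ be distinct, and let $\mu$ be a probability density with $\mu\le m$, where $m\ge1$. Set $\mu_N=\frac1N\sum_i\delta_{x_i}$ and $f=\mu_N-\mu$. For a vector field $v$ we write $V\phi=\langle v,\nabla\phi\rangle$. The \emph{modulated energy} and the \emph{commutator} are
\[
F=\iint_{x\ne y}G\,df\,df,\qquad \cC=\iint_{x\ne y}(V_x+V_y)G\,df\,df .
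\]
We measure $v$ by its deformation tensor,
\[
\Def v(X,Y)=\langle\nabla_Xv,Y\rangle+\langle\nabla_Yv,X\rangle,\qquad [v]=\|\Def v\|_{L^\infty}.
\]
The microscopic scales and the error term are
\begin{equation}\label{scales}
\lambda=(mN)^{-1/d},\qquad \tau=\lambda^2,\qquad
\eps=\frac1N\begin{cases}(mN)^{s/d}& s>0,\\ 1+\log(mN)& s=0.\end{cases}
\end{equation}
Note that $\tau\le1$, $m\tau^\alpha\le\eps$ and $N\eps\ge1$.

The geometry enters through a number $K$ such that $K^{-1}\le\operatorname{diam}M\le K$ and
\begin{equation}\label{geom}
K^{-1}r^d\le|B|\le Kr^d,\qquad \int_B|\phi-\phi_B|^2\le Kr^2\int_B|\nabla\phi|^2
\end{equation}
for all balls $B$ of radius $r\le\operatorname{diam}M$ and all smooth $\phi$. Here $\phi_B$ is the mean value. Every $M$ admits such a $K$. One value serves all metrics that are uniformly bi-Lipschitz to a given one. By Bishop--Gromov and \cite{Bu}, one value also serves all closed manifolds with given lower bounds on Ricci curvature and volume and a given upper bound on the diameter. Unless we say otherwise, constants in $\lesssim$ depend only on $d$, $s$ and $K$.

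\begin{theorem}\label{th:main}
Let $d-2\le s<d$. There is $C=C(d,s,K)$ such that, for every Lipschitz vector field $v$ tangent to $\partial M$,
\begin{equation}\label{main}
|\cC|\le C\,[v]\,(F+C\eps).
\end{equation}
Moreover $\mathrm W_1(\mu_N,\mu)^2\le C(F+C\eps)$, where $\mathrm W_1$ is the Wasserstein distance.
\end{theorem}

The order of $\eps$ is optimal, see Remark~\ref{rem:sharp}. We prove the Coulomb case now, since it shows the whole argument. For a finite signed measure $h$ with $h(M)=0$ we write
\[
h_t=P_th,\qquad A(h)=\int_\tau^\infty t^{\alpha-1}\|h_{t/2}\|_2^2\,dt,\qquad Q(h)=\big\|P_{\tau/2}|h|\big\|_2 .
\]
We will bound everything by the positive quantity
\begin{equation}\label{defE}
\cE=A(f)+\frac1{N^2}\sum_{i\ne j}\int_0^\tau t^{\alpha-1}p_t(x_i,x_j)\,dt+\eps .
\end{equation}
Proposition~\ref{pr:trace} gives $|F-\cE|\lesssim\eps$ and $\mathrm W_1(\mu_N,\mu)^2\lesssim\cE$. So it suffices to show $|\cC|\lesssim[v]\cE$.

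\begin{proof}[Proof of Theorem~\ref{th:main} for $s=d-2$]
Steps 1 and 2 are valid for all $0<\alpha\le1$.

\emph{Step 1: removing the diagonal.} Let $k_t=(V_x+V_y)p_t$ and
\[
\cC_\tau(h):=\int_\tau^\infty t^{\alpha-1}\iint k_t\,dh\,dh\,dt .
\]
We claim that for every $h$ as above,
\begin{equation}\label{claim}
|\cC_\tau(h)|\lesssim[v]\big(A(h)+\tau^\alpha Q(h)^2\big).
\end{equation}
Assume this for the moment. We have
\[
\cC=\cC_\tau(f)+\iint_{x\ne y}\int_0^\tau t^{\alpha-1}k_t\,dt\,df\,df-\frac1{N^2}\sum_i\int_\tau^\infty t^{\alpha-1}k_t(x_i,x_i)\,dt .
\]
The first term is $O([v]\cE)$ by \eqref{claim} and \eqref{tr2}. So is the second, by \eqref{kpoint} and \eqref{tr4}.

For the third term take $h=\delta_x-|M|^{-1}dy$. The heat kernel bounds of Proposition~\ref{pr:heat} give $A(h)+\tau^\alpha Q(h)^2\lesssim N\eps$. Since $\int k_t(x,y)\,dy=-P_t(\dv v)(x)$ and $\int\dv v=0$,
\[
k_t(x,x)=\iint k_t\,dh\,dh-\frac2{|M|}P_t(\dv v)(x),\qquad |P_t(\dv v)|\lesssim[v]e^{-ct}.
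\]
By \eqref{claim} each of the $N$ integrals in the third term is $O([v]N\eps)$. That term is therefore $O([v]\eps)$, and it remains to prove \eqref{claim}.

\emph{Step 2: integration by parts.} Write $A=A(h)$, $Q=Q(h)$, and introduce the forms
\begin{equation}\label{forms}
S(\phi,\psi)=\int_M\Def v(\nabla\phi,\nabla\psi)-\dv v\,\langle\nabla\phi,\nabla\psi\rangle,\qquad D(\phi,\psi)=\int_M\dv v\;\phi\psi .
\end{equation}
Their coefficients are $O([v])$. By Lemma~\ref{la:identity},
\[
\iint k_t\,dh\,dh=\int_0^tS(h_r,h_{t-r})\,dr-\partial_t\int_0^tD(h_r,h_{t-r})\,dr .
\]
As $h_t$ decays exponentially, an integration by parts in $t$ yields
\[
\cC_\tau(h)=\iint_{r+t>\tau}\cI(r,t)\,dr\,dt+\tau^{\alpha-1}\int_0^\tau D(h_r,h_{\tau-r})\,dr,
\]
where
\begin{equation}\label{defI}
\cI(r,t)=(r+t)^{\alpha-1}S(h_r,h_t)-(1-\alpha)(r+t)^{\alpha-2}D(h_r,h_t).
\end{equation}
For $\sigma\ge\tau$ we have $\iint p_\sigma\,d|h|\,d|h|\le Q^2$. Hence, if $r+t\ge\tau$, then \eqref{gradprod} and the semigroup property give
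\[
\int_M|\nabla h_r||\nabla h_t|\lesssim\omega(r,t)Q^2,\qquad\int_M|h_r||h_t|\le Q^2 .
\]
The weight $\omega$ is defined in \eqref{omega}, and its integral over $(0,\tau)^2$ is $O(\tau)$. So the boundary term and the region where $r,t<\tau$ contribute $O([v]\tau^\alpha Q^2)$. By symmetry we are left with
\begin{equation}\label{C12}
\cC_1:=\int_\tau^\infty\!\!\int_\tau^\infty\cI\,dr\,dt,\qquad \cC_2:=\int_\tau^\infty\!\!\int_0^\tau\cI\,dr\,dt .
\end{equation}

\emph{Step 3: the case $\alpha=1$.} Put $H_a=\int_a^\infty h_t\,dt$. By the spectral theorem $\|\nabla H_a\|_2^2=\int_{2a}^\infty\|h_{t/2}\|_2^2\,dt$. Thus
\[
|\cC_1|=|S(H_\tau,H_\tau)|\lesssim[v]A .
\]
Since $H_\tau=P_{\tau/2}H_{\tau/2}$, estimate \eqref{mixed} gives
\[
|\cC_2|=\Big|\int_0^\tau S(h_r,H_\tau)\,dr\Big|\lesssim[v]\sqrt\tau\,Q\,\|\nabla H_{\tau/2}\|_2=[v]\sqrt\tau\,Q\sqrt A .
\]
This proves \eqref{claim}.
\end{proof}

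\subsection*{Outline of the paper}
Section~\ref{s:ext} contains the two identities on which the argument depends. We then prove:
\begin{itemize}
\item Section~\ref{s:super}: Theorem~\ref{th:main} for $d-2<s<d$.
\item Section~\ref{s:general}: estimates for all $0\le s<d$, all orders, and general Riesz kernels.
\item Section~\ref{s:mf}: the mean-field limits.
\end{itemize}
Section~\ref{s:trace} collects the heat kernel and trace estimates. Their proofs, which are independent of the other sections, are in the appendix.

\subsection*{On modulated energies}
Earlier mean-field limits for singular forces include those of Schochet \cite{Sch} for planar vortices and of Hauray \cite{Ha} below the Coulomb singularity. Duerinckx \cite{Du} used the modulated energy for Riesz flows in dimensions one and two. The commutator estimate appears in Lebl\'e--Serfaty \cite{LbS} for the planar Coulomb gas, in \cite{Se} for $d-2\le s<d$, and in Nguyen--Rosenzweig--Serfaty \cite{NRS} for all $0\le s<d$. The results closest to ours are the sharp estimates in $\mathbb R^d$ of Rosenzweig--Serfaty \cite{RS} and Hess-Childs--Rosenzweig--Serfaty \cite{HRS1}. The flat torus is treated in \cite{CRS}, and a planar Coulomb problem with a smooth weight in \cite{Me}. See \cite{Ro} for a survey, and \cite{BHS} for the static theory of Riesz energies on manifolds.

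\subsection*{On extensions}
We use the Caffarelli--Silvestre extension \cite{CS} in the semigroup form of Stinga--Torrea \cite{ST}. Lenzmann and Schikorra \cite{LS} made a systematic method of estimating commutators by extension, integration by parts and trace theorems, and our bound for $\cC_1$ is of this type. The form $S$ is the stress-energy tensor used in \cite{Du,Se}. Regularizing point charges on a manifold by the heat flow is a known device, see \cite{GZ}. Truncating a Riesz kernel in its scale parameter is also the basis of \cite{HRS1}.

\subsection*{Comparison with the flat proofs}
In $\mathbb R^d$ the commutator has kernel $(v(x)-v(y))\cdot\nabla G(x-y)$, and the cancellation comes from translation invariance. On a manifold one could imitate this with a parametrix, but the constants would then involve derivatives of the metric. Lemma~\ref{la:identity} produces the cancellation intrinsically. As a result, Theorem~\ref{th:main} needs no quantitative pointwise bound for $\nabla G$.

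\subsection*{Limits of the method}
For $s<d-2$ our constants depend on the smooth metric and on many derivatives of $v$. We do not find the optimal regularity of $v$, for which see \cite{HRS1,HRS2} in the flat case. For $s=0$ we obtain the optimal order $N^{-1}\log N$, whereas the flat results also identify its coefficient. As in \cite{Se}, the regularity of the limiting solution is assumed.

\subsection*{Possible extensions}
Dirichlet conditions are not covered, because the lower heat kernel bound fails near the boundary. It would also be of interest to know whether the commutators of higher order obey bounds that depend on the geometry only through $K$.

\section{Extension via the heat semigroup}\label{s:ext}

The first identity expresses the commutator with the heat kernel through $\Def v$ alone. The number $\kappa$ is fixed in Proposition~\ref{pr:grad}.

\begin{lemma}\label{la:identity}
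Let $v$ be Lipschitz and tangent to $\partial M$. For $t>0$ and $x,y\in M$,
\begin{equation}\label{identity}
k_t(x,y)=\int_0^tS(p_r^x,p_{t-r}^y)\,dr-\partial_t\int_0^tD(p_r^x,p_{t-r}^y)\,dr,
\end{equation}
and
\begin{equation}\label{kpoint}
|k_t(x,y)|\lesssim[v]\,p_{\kappa t}(x,y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gradprod}, the first integral is bounded by
\[
C[v]\,p_{\kappa t}(x,y)\int_0^t\omega(r,t-r)\,dr\lesssim[v]\,p_{\kappa t}(x,y).
\]
The second integral equals $t\int_0^1D(p^x_{\theta t},p^y_{(1-\theta)t})\,d\theta$. By \eqref{domin} and the semigroup property we may differentiate under the integral, and the derivative is also $O([v]p_{\kappa t}(x,y))$. By dominated convergence the right side of \eqref{identity} is continuous in $(x,y)$. It therefore suffices to test \eqref{identity} with $\phi(x)\psi(y)$, where $L\phi=a\phi$ and $L\psi=b\psi$.

Set $X=\int\phi\,V\psi$ and $Y=\int\psi\,V\phi$. The product rule gives $X+Y=-D(\phi,\psi)$ and
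\begin{align*}
aX+bY&=\int\langle\nabla\phi,\nabla V\psi\rangle+\langle\nabla\psi,\nabla V\phi\rangle\\
&=\int\Def v(\nabla\phi,\nabla\psi)+V\langle\nabla\phi,\nabla\psi\rangle=S(\phi,\psi).
\end{align*}
The boundary terms vanish by the Neumann condition and because $v$ is tangent.

Let $j(t)=\int_0^te^{-ra-(t-r)b}\,dr$. Then $j'+aj=e^{-tb}$ and $j'+bj=e^{-ta}$. Testing the right side of \eqref{identity} gives
\[
j\,(aX+bY)+j'\,(X+Y)=e^{-tb}X+e^{-ta}Y,
\]
and testing the left side gives the same.
\end{proof}

Now let $0<\alpha<1$. We extend a measure $h$ with $h(M)=0$ to $M\times(0,\infty)$ by
\[
H(x,z)=\int_\tau^\infty t^{\alpha-1}e^{-z^2/4t}\,h_t(x)\,dt .
\]
With $0$ in place of $\tau$, this would be the Caffarelli--Silvestre extension of the potential of $h$.

\begin{lemma}\label{la:ext}
Let $c_\alpha=2^{1-2\alpha}\Gamma(1-\alpha)$, and let $\beta$ be a continuous bilinear form on $C^1(M)$. Then
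\begin{align*}
\int_0^\infty z^{1-2\alpha}\beta(H,H)\,dz&=c_\alpha\int_\tau^\infty\!\!\int_\tau^\infty(r+t)^{\alpha-1}\beta(h_r,h_t)\,dr\,dt,\\
\int_0^\infty z^{1-2\alpha}\beta(\partial_zH,\partial_zH)\,dz&=c_\alpha(1-\alpha)\int_\tau^\infty\!\!\int_\tau^\infty(r+t)^{\alpha-2}\beta(h_r,h_t)\,dr\,dt .
\end{align*}
In particular,
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_Mz^{1-2\alpha}|\nabla_{x,z}H|^2\le c_\alpha A(h).
\end{equation}
\end{lemma}

\begin{proof}
Use Fubini's theorem and
\[
\int_0^\infty z^{2n-1-2\alpha}e^{-bz^2}dz=\tfrac12\Gamma(n-\alpha)\,b^{\alpha-n},\qquad b=\frac{r+t}{4rt},\quad n=1,2.
\]
For \eqref{energy} put $e(t)=t^{\alpha-1}\|h_{t/2}\|_2^2$. Then
\[
-e'(r+t)=(r+t)^{\alpha-1}\int_M\langle\nabla h_r,\nabla h_t\rangle+(1-\alpha)(r+t)^{\alpha-2}\int_Mh_rh_t .
\]
So the left side of \eqref{energy} equals $c_\alpha\int_{2\tau}^\infty e(t)\,dt$.
\end{proof}

\section{The super-Coulomb commutator}\label{s:super}

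\begin{proof}[Proof of Theorem~\ref{th:main} for $d-2<s<d$]
Here $0<\alpha<1$, and we must bound the two terms in \eqref{C12}. By \eqref{defI} and Lemma~\ref{la:ext},
\[
c_\alpha\,\cC_1=\int_0^\infty\!\!\int_Mz^{1-2\alpha}\Big(\Def v(\nabla_xH,\nabla_xH)-\dv v\,|\nabla_{x,z}H|^2\Big).
\]
Thus $|\cC_1|\lesssim[v]A$ by \eqref{energy}.

In $\cC_2$ we have $t>\tau$, so that $h_t=P_{\tau/2}h_{t-\tau/2}$ and $t-\tau/2\ge t/2$. Both $\|h_t\|_2$ and $\|\nabla h_t\|_2$ decrease in $t$. Estimate \eqref{mixed} and the positivity of $P_{\tau/2}$ give
\[
\int_0^\tau\!\!\int_M|\nabla h_r||\nabla h_t|\,dr\lesssim\sqrt\tau\,Q\,\|\nabla h_{t/2}\|_2,\qquad
\int_0^\tau\!\!\int_M|h_r||h_t|\,dr\le\tau Q\,\|h_{t/2}\|_2 .
\]
Consequently
\[
|\cC_2|\lesssim[v]\,Q\int_\tau^\infty\Big(\sqrt\tau\,t^{\alpha-1}\|\nabla h_{t/2}\|_2+\tau\,t^{\alpha-2}\|h_{t/2}\|_2\Big)dt .
\]
Since $\partial_t\|h_{t/2}\|_2^2=-\|\nabla h_{t/2}\|_2^2$, we have
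\[
\int_\tau^\infty t^\alpha\|\nabla h_{t/2}\|_2^2\,dt=\tau^\alpha\|h_{\tau/2}\|_2^2+\alpha A\le\tau^\alpha Q^2+A .
\]
Also $\int_\tau^\infty t^{\alpha-2}dt\lesssim\tau^{\alpha-1}$ and $\int_\tau^\infty t^{\alpha-3}dt\lesssim\tau^{\alpha-2}$. The Cauchy--Schwarz inequality now gives
\[
|\cC_2|\lesssim[v]\,\tau^{\alpha/2}Q\,(A+\tau^\alpha Q^2)^{1/2}.
\]
This proves \eqref{claim}, and with it the theorem.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\mu$ be the uniform density, so that $\int G(x,y)\,d\mu(y)=0$. By \cite{GL}, $M$ can be partitioned into $N$ sets $U_i$ of equal volume and diameter $O(N^{-1/d})$. Choose the $x_i\in U_i$ uniformly and independently. For large $N$,
\[
\mathbb E F=-\sum_i\iint_{U_i\times U_i}G\,d\mu\,d\mu\le-c\,\eps .
\]
Hence \eqref{main} fails if $\eps$ is replaced by $o(\eps)$, because its right side can then be negative.
\end{remark}

\section{Sub-Coulomb, chordal and geodesic kernels}\label{s:general}

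In this section $M$ is closed and $0\le s<d$. Constants may depend on $M$ and on the kernel, but not on $N$, $m$, $\mu$ or the points. We write $\Psi^\sigma$ for the pseudodifferential operators of order $\sigma$ and type $(1,0)$, and we denote an operator and its kernel by the same letter.

A \emph{Riesz kernel} is a real symmetric $W\in\Psi^{-2\alpha}$ such that
\begin{equation}\label{riesz}
W=c_WG+R,\qquad c_W>0,\quad R\in\Psi^{-2\alpha-1}.
\end{equation}
By Seeley \cite{See}, $G$ is a classical operator with principal symbol $\Gamma(\alpha)|\xi|^{-2\alpha}$. So \eqref{riesz} holds for every classical $W$ whose principal symbol is a positive constant multiple of $|\xi|^{-2\alpha}$.

For example, let $W$ be symmetric and smooth off the diagonal. Suppose that near the diagonal it equals $\varrho^{-s}$, or $-\log\varrho$ if $s=0$, where $\varrho^2=\rho^2+O(\rho^3)$ is smooth. Taylor expansion in a chart writes $W$ as its flat model plus terms homogeneous in $x-y$ of degrees $-s+1,-s+2,\dots$, so $W$ is a Riesz kernel. This covers the chordal distance $\varrho=|x-y|$ of a submanifold of Euclidean space. It also covers the geodesic distance, smoothed near the cut locus.

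Set
\[
F^W=\iint_{x\ne y}W\,df\,df,\qquad\cC_n^W(v)=\iint_{x\ne y}(V_x+V_y)^nW\,df\,df .
\]
Since $W$ need not be positive definite, we add a weak norm to $F^W$.

\begin{theorem}\label{th:general}
Let $W$ be a Riesz kernel.
\begin{enumerate}
\item[(a)] We have $\|f\|_{H^{-d-1}}^2\lesssim\cE$. For each $q\ge d+1$ there is $C_q$ such that
\[
Y:=F^W+C_q\big(\|f\|_{H^{-q}}^2+\eps\big)\quad\text{satisfies}\quad\cE\lesssim Y\lesssim\cE .
\]
\item[(b)] For each $n\ge1$ there is $\ell_n$ such that $|\cC_n^W(v)|\lesssim_n\|v\|_{C^{\ell_n}}^n\,\cE$.
\item[(c)] If $s\ge d-2$, then $|\cC_1^W(v)|\lesssim\|v\|_{W^{1,\infty}}\,\cE$.
\end{enumerate}
\end{theorem}

We use the following standard facts, see \cite{Ta}. Composition and commutators are continuous on the classes $\Psi^\sigma$, and a commutator gains one order. An operator in $\Psi^\sigma$ maps $H^a$ to $H^{a-\sigma}$. If $\sigma>-d$, its kernel is $O(\rho^{-d-\sigma})$ off the diagonal.

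Finally, fix a real $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ near $0$, and put $\Pi_\delta=\chi(\delta^2L)$. By the functional calculus of Strichartz \cite{Str}, \cite[Ch.~XII]{Ta}, for each $n\ge0$
\begin{equation}\label{calculus}
\{\delta^{-n}(1-\Pi_\delta):0<\delta\le1\}\ \text{ is bounded in }\Psi^n .
\end{equation}

\begin{proposition}\label{pr:pdo}
Let $T$ range over a bounded subset of $\Psi^{-2\alpha}$. Assume that $b=1$, or that $\alpha\le1$ and $\|b\|_{W^{1,\infty}}\le1$. Then
\[
\Big|\iint_{x\ne y}b(x)\,T(x,y)\,df\,df\Big|\lesssim\cE .
\]
The constant depends on finitely many seminorms of $T$.
\end{proposition}

\begin{proof}
Let $\Pi=\Pi_\lambda$ and $T'=T-\Pi T\Pi$. The integral equals
\begin{equation}\label{three}
\langle T\Pi f,\Pi(bf)\rangle-\frac1{N^2}\sum_ib(x_i)\langle T\Pi\delta_{x_i},\Pi\delta_{x_i}\rangle+\iint_{x\ne y}b(x)T'(x,y)\,df\,df .
\end{equation}

We start with the last term. Since $T'=(1-\Pi)T+\Pi T(1-\Pi)$, the operators $\lambda^{-n}T'$ are bounded in $\Psi^{n-2\alpha}$. Hence $|T'(x,y)|\lesssim\lambda^n\rho^{-s-n}$ whenever $s+n>0$. If $s=0$ we also have $|\nabla_xT'|\lesssim\rho^{-1}$. Integrating this along a geodesic, out to a distance comparable to $\lambda$, gives $|T'|\lesssim1+\log(\lambda/\rho)$ for $\rho\le\lambda$. In all cases $|T'|\lesssim\Theta$, with $\Theta$ from \eqref{theta}, and \eqref{tr4} applies.

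Next, $|\chi(\tau a)|\lesssim e^{-\tau a}$ for $a\ge0$. So \eqref{spectral} gives
\begin{equation}\label{Pif}
\|\Pi f\|_{H^{-\alpha}}^2\lesssim\cE,\qquad\|\Pi\delta_x\|_{H^{-\alpha}}^2\lesssim1+A(\delta_x-|M|^{-1}dy)\lesssim N\eps .
\end{equation}
This bounds the second term in \eqref{three}, and also the first if $b=1$.

In the other case write $\Pi(bf)=b\,\Pi f+[\Pi,b]f$. As $\alpha\le1$, multiplication by $b$ is bounded on $H^{-\alpha}$. We have $|\Pi(x,y)|\lesssim\sup_zp_\tau(z,z)\lesssim\lambda^{-d}$, and \eqref{calculus} gives $|\Pi(x,y)|\lesssim\lambda^2\rho^{-d-2}$. By the lower bound in \eqref{gauss}, the kernel of $[\Pi,b]$ is therefore at most
\[
C\lambda^{1-d}(1+\rho/\lambda)^{-d-1}\lesssim\lambda\sum_{l\ge0}2^{-l}p_{4^l\tau}(x,y).
\]
Thus $\|[\Pi,b]f\|_2\lesssim\lambda Q(f)\le\lambda^\alpha Q(f)\lesssim\cE^{1/2}$, by \eqref{tr2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
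(a) Finite measures embed in $H^{\alpha-d-1}$, because $d+1-\alpha>d/2$. So $\|(1-\Pi)f\|_{H^{-d-1}}^2\lesssim\lambda^{2\alpha}\le\eps$. With \eqref{Pif} this proves the first claim. Proposition~\ref{pr:pdo} then gives $Y\lesssim\cE$.

For the converse, split $R=R(1-\Pi_\delta)+R\Pi_\delta$. The operators $\delta^{-1}R(1-\Pi_\delta)$ are bounded in $\Psi^{-2\alpha}$, and $R\Pi_\delta$ has a smooth kernel. By Proposition~\ref{pr:pdo} and \eqref{tr1},
\[
F^W\ge c_W\cE-C\eps-C\delta\,\cE-C_{\delta,q}\big(\|f\|_{H^{-q}}^2+N^{-1}\big).
\]
Choose $\delta$ small, and then $C_q$ large.

(b) For smooth $v$, the function $(V_x+V_y)T(x,y)$ is the kernel of $[V,T]-T\circ\dv v$. This is a continuous bilinear map of $(v,T)\in C^\infty\times\Psi^{-2\alpha}$ into $\Psi^{-2\alpha}$. Iterate it $n$ times and apply Proposition~\ref{pr:pdo}. Fields of finite smoothness follow by approximation.

(c) Theorem~\ref{th:main} handles $c_WG$. Write $v=\sum_jb_jv_j$, with finitely many fixed smooth fields $v_j$ and $\|b_j\|_{W^{1,\infty}}\lesssim\|v\|_{W^{1,\infty}}$. Since $R$ is symmetric, its contribution is
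\[
2\sum_j\iint_{x\ne y}b_j(x)\,(V_jR)(x,y)\,df\,df .
\]
Here $V_jR\in\Psi^{-2\alpha}$, so Proposition~\ref{pr:pdo} applies.
\end{proof}

\section{Mean-field limits}\label{s:mf}

In this section $t$ is the physical time. Let $W=G$, or let $M$ be closed and $W$ be any Riesz kernel. Let $w$ be a smooth vector field, and let $\mathbb M$ be a smooth field of endomorphisms of $TM$ with $\langle\mathbb M\xi,\xi\rangle\ge0$. The identity gives a gradient flow. Rotation by $\pi/2$ on an oriented surface gives vortex dynamics. If $\partial M\ne\emptyset$, we take $\mathbb M=\mathrm{Id}$ and $w$ tangent to $\partial M$, so that the particles stay in $M$. We compare
\begin{equation}\label{particles}
\dot x_i=w(x_i)-\frac1N\sum_{j\ne i}\mathbb M(x_i)\nabla_xW(x_i,x_j),
\end{equation}
started from distinct points, with
\begin{equation}\label{pde}
\partial_t\mu+\dv(\mu u)=0,\qquad u=w-\mathbb M\nabla W\mu .
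\end{equation}

Call a pair $(\mu,u)$ \emph{regular} on $[0,T]$ if the following hold. The fields $u$ and $\nabla W\mu$ are continuous on $[0,T]\times M$. The field $u$ is tangent to $\partial M$ and uniformly Lipschitz in $x$. Finally, $\mu(t)\le m$ is the image of the probability density $\mu(0)$ under the flow of $u$.

\begin{theorem}\label{th:mf1}
Let $W=G$ and $d-2\le s<d$, and let $(\mu,u)$ be a regular solution of \eqref{pde}. Then \eqref{particles} has no collision on $[0,T]$. With the constant $C$ of Theorem~\ref{th:main},
\[
C^{-1}\,\mathrm W_1(\mu_N(t),\mu(t))^2\le F(t)+C\eps\le\exp\Big(C\int_0^t[u]\Big)\big(F(0)+C\eps\big).
\]
\end{theorem}

\begin{theorem}\label{th:mf2}
Let $M$ be closed, $0\le s<d$, and let $W$ be a Riesz kernel.
\begin{enumerate}
\item[(a)] If $(\mu,u)$ is a smooth solution of \eqref{pde} on $[0,T]$, then \eqref{particles} has no collision on $[0,T]$, and
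\[
\|\mu_N(t)-\mu(t)\|_{H^{-d-1}}^2\lesssim\cE(t)\lesssim\cE(0).
\]
\item[(b)] Let $(\mu,u)$ be a smooth solution on $[0,T]$ of the Euler--Riesz system
\[
\partial_t\mu+\dv(\mu u)=0,\qquad\partial_tu+\nabla_uu=-\nabla W\mu .
\]
Let $\nabla_t\dot x_i=-\frac1N\sum_{j\ne i}\nabla_xW(x_i,x_j)$, and put $\mathcal K=\frac1N\sum_i|\dot x_i-u(x_i)|^2$. Then the conclusions of (a) hold with $\cE+\mathcal K$ in place of $\cE$.
\end{enumerate}
The constants depend on the data and on $(\mu,u)$, but not on $N$ or on the particles.
\end{theorem}

\begin{remark}
If the initial points are independent with law $\mu(0)$, then $\mathbb EF(0)=-\frac1N\iint G\,d\mu\,d\mu\le0$, and so $\mathbb E\,\cE(0)\lesssim\eps$. In Theorems~\ref{th:mf1} and \ref{th:mf2}(a) the supremum over $[0,T]$ of the squared distance therefore has expectation $O(N^{s/d-1})$, or $O(N^{-1}\log N)$ if $s=0$.
\end{remark}

As in \cite{Se}, the proofs start from the derivative of the energy. Put
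\[
E_i=\frac1N\sum_{j\ne i}\nabla_xW(x_i,x_j)-\nabla W\mu(x_i).
\]

\begin{lemma}\label{la:deriv}
For a regular pair $(\mu,u)$ and noncolliding $C^1$ curves $x_i$,
\[
\frac d{dt}F^W=\cC_1^W(u)+\frac2N\sum_i\langle\dot x_i-u(x_i),E_i\rangle .
\]
\end{lemma}

\begin{proof}
Let $k=(V_x+V_y)W$ with $v=u(t)$. By \eqref{kpoint} and \eqref{riesz}, $k$ is $O(\rho^{-s})$, or $O(1+|\log\rho|)$ if $s=0$. The flow $\Phi_t$ of $u$ is bi-Lipschitz, and $\frac d{dt}W(\Phi_tx,\Phi_ty)=k(\Phi_tx,\Phi_ty)$. Dominated convergence gives
\[
\frac d{dt}\iint W\,d\mu\,d\mu=\iint k\,d\mu\,d\mu,\qquad\frac d{dt}\big[W\mu(\Phi_tx)\big]=\int k(\Phi_tx,y)\,d\mu(y).
\]
Compare $x_i$ with the flow line that meets it at time $t$. Since $\nabla W\mu$ is continuous,
\[
\frac d{dt}\big[W\mu(x_i)\big]=\int k(x_i,y)\,d\mu(y)+\langle\dot x_i-u(x_i),\nabla W\mu(x_i)\rangle .
\]
The lemma follows on differentiating
\[
F^W=\frac1{N^2}\sum_{i\ne j}W(x_i,x_j)-\frac2N\sum_iW\mu(x_i)+\iint W\,d\mu\,d\mu .\qedhere
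\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mf1}]
We have $\dot x_i-u(x_i)=-\mathbb ME_i$, so the sum in Lemma~\ref{la:deriv} is nonpositive. Theorem~\ref{th:main} and Gronwall's lemma give the estimate on the maximal interval of existence. On that interval $\cE$ is bounded. The pair term in \eqref{defE} tends to infinity when two points approach each other. So the points stay apart, and the solution extends to $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mf2}]
Fix an integer $q\ge d+3$ with $q>\ell_1+1+d/2$. Use the norm $\|f\|_{H^{-q}}=\|(1+L)^{-q/2}f\|_2$, and let $Y$ be as in Theorem~\ref{th:general}. Put $\psi=(1+L)^{-q}f$. Then
\[
\|\psi\|_{H^q}=\|f\|_{H^{-q}}\le\|f\|_{H^{2-q}}\lesssim\min\{1,\cE^{1/2}\},
\]
and
\begin{equation}\label{low}
\frac d{dt}\|f\|_{H^{-q}}^2=2\int\langle u,\nabla\psi\rangle\,df+\frac2N\sum_i\langle\dot x_i-u(x_i),\nabla\psi(x_i)\rangle .
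\end{equation}
The first term is at most $C\|f\|_{H^{1-q}}\|\psi\|_{H^q}\lesssim\cE$.

(a) The second term of \eqref{low} is again a commutator. Let $\xi=\mathbb M^*\nabla\psi$. Expanding $f=\mu_N-\mu$ in $\cC_1^W(\xi)$ shows that this term equals
\[
-\frac2N\sum_i\langle\xi(x_i),E_i\rangle=-\cC_1^W(\xi)+2\int W\big(\dv(\mu\xi)\big)\,df .
\]
By the Sobolev embedding $\|\xi\|_{C^{\ell_1}}\lesssim1$, so $|\cC_1^W(\xi)|\lesssim\cE$. The last integral is at most $C\|f\|_{H^{2-q}}\|\psi\|_{H^q}\lesssim\cE$. Lemma~\ref{la:deriv} gives $\frac d{dt}F^W\le\cC_1^W(u)\lesssim\cE$. Altogether $\dot Y\lesssim Y$.

(b) Let $\eta_i=\dot x_i-u(x_i)$. Then $\nabla_t\eta_i=-E_i-\nabla_{\eta_i}u$, and Lemma~\ref{la:deriv} gives
\[
\frac d{dt}(F^W+\mathcal K)=\cC_1^W(u)-\frac1N\sum_i\Def u(\eta_i,\eta_i)\lesssim\cE+\mathcal K .
\]
The second term of \eqref{low} is at most $2\mathcal K^{1/2}\|\nabla\psi\|_\infty\lesssim\mathcal K+\cE$. Hence $\frac d{dt}(Y+\mathcal K)\lesssim Y+\mathcal K$.

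In both cases we conclude by Gronwall's lemma and Theorem~\ref{th:general}(a). Collisions are excluded as before.
\end{proof}

\section{Heat kernel and trace estimates}\label{s:trace}

Here $M$ may have a boundary, $0\le s<d$, and all constants depend only on $d$, $s$ and $K$. We write $\bar t=\min\{t,1\}$.

\begin{proposition}[Heat kernel bounds]\label{pr:heat}
There are $c,C>0$ and $\gamma\in(0,1]$ such that, for all $t>0$,
\begin{equation}\label{gauss}
\bar t^{\,-d/2}e^{-C\rho(x,y)^2/t}\lesssim p_t(x,y),\qquad p_t(x,y)+t|\partial_tp_t(x,y)|\lesssim\bar t^{\,-d/2}e^{-c\rho(x,y)^2/t},
\end{equation}
and, if $\rho(x,x')\le2\sqrt t$,
\begin{equation}\label{holder}
|p_t(x,y)-p_t(x',y)|\lesssim\big(\rho(x,x')/\sqrt t\,\big)^\gamma\;\bar t^{\,-d/2}e^{-c\rho(x,y)^2/t}.
\end{equation}
The first nonzero eigenvalue of $L$ is at least $c$, and $|p_t-|M|^{-1}|\lesssim e^{-ct}$ for $t\ge1$.
\end{proposition}

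The next result takes the place of pointwise gradient bounds. Put
\begin{equation}\label{omega}
\omega(r,t)=\min\{r,t\}^{\gamma/2-1}\max\{r,t\}^{-\gamma/2}.
\end{equation}

\begin{proposition}[Products of gradients]\label{pr:grad}
There is $\kappa\ge2$ such that, for all $r,t>0$,
\begin{gather}
p_t+t|\partial_tp_t|\lesssim p_{\kappa t},\label{domin}\\
\int_M|\nabla p_r^x||\nabla p_t^y|\lesssim\omega(r,t)\,p_{\kappa(r+t)}(x,y).\label{gradprod}
\end{gather}
For every finite signed measure $h$ and every smooth $\phi$,
\begin{equation}\label{mixed}
\int_0^\tau\!\!\int_M|\nabla h_r|\,|\nabla P_{\tau/2}\phi|\,dr\lesssim\sqrt\tau\;Q(h)\,\|\nabla\phi\|_2 .
\end{equation}
\end{proposition}

The last result describes the modulated energy through the heat extension. With $\rho=\rho(x,y)$, let
\begin{equation}\label{theta}
\Theta(x,y)=\begin{cases}\rho^{-s}&\rho\le\lambda,\ s>0,\\ 1+\log(\lambda/\rho)&\rho\le\lambda,\ s=0,\\ \lambda^{d+1-s}\rho^{-d-1}&\rho>\lambda .\end{cases}
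\end{equation}

\begin{proposition}[Trace characterization]\label{pr:trace}
We have
\begin{gather}
|F-\cE|\lesssim\eps,\label{tr1}\\
\tau^\alpha Q(f)^2\lesssim\cE,\label{tr2}\\
\int_0^\tau t^{\alpha-1}p_{\kappa t}\,dt\lesssim\Theta,\qquad\iint_{x\ne y}\Theta\,d|f|\,d|f|\lesssim\cE .\label{tr4}
\end{gather}
For every finite signed measure with $h(M)=0$,
\begin{equation}\label{spectral}
\|L^{-\alpha/2}h_\tau\|_2^2\lesssim A(h).
\end{equation}
If $\alpha\le1$, then $\mathrm W_1(\mu_N,\mu)^2\lesssim\cE$.
\end{proposition}

\appendix
\section{Proofs and references for Section~\ref{s:trace}}

\subsection{Proposition~\ref{pr:heat}}
Condition \eqref{geom} gives volume doubling and the Poincar\'e inequality at all scales. These imply the parabolic Harnack inequality, the two-sided Gaussian bounds and \eqref{holder}. This is the theorem of Grigor'yan and Saloff-Coste \cite{Gr,SC}. Sturm's version for Dirichlet spaces \cite{Stu} includes the Neumann problem. For the time derivative see also \cite{Da}. The spectral gap is the Poincar\'e inequality on $M$. Together with the bound on $p_1$, it gives the exponential decay.

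\subsection{Proof of Proposition~\ref{pr:grad}}
For large $\kappa$, the lower bound in \eqref{gauss} gives
\begin{equation}\label{compare}
\bar t^{\,-d/2}e^{-c\rho(z,y)^2/t}\lesssim p_{\kappa t}(z',y)\qquad\text{whenever }\rho(z,z')\le4\sqrt t .
\end{equation}
This contains \eqref{domin}.

For \eqref{gradprod} assume $r\le t$. Cover $M$ by balls $B$ of radius $\sqrt r$ with bounded overlap. Let $\psi$ be smooth and satisfy the Neumann condition. Test $L\psi$ with $\eta^2(\psi-\psi_B)$, where $\eta$ is a cutoff between $B$ and $2B$. This gives the Caccioppoli inequality
\[
\|\nabla\psi\|_{L^2(B)}\lesssim|B|^{1/2}r^{-1/2}\Big(\operatorname*{osc}_{2B}\psi+r\sup_{2B}|L\psi|\Big).
\]
For $\psi=p_t^y$ we have $L\psi=-\partial_tp_t^y$. By \eqref{gauss}, \eqref{holder} and \eqref{compare},
\[
\|\nabla p_t^y\|_{L^2(B)}\lesssim|B|^{1/2}r^{-1/2}(r/t)^{\gamma/2}\inf_Bp_{\kappa t}^y .
\]
The same holds with $(r,x)$ in place of $(t,y)$. Multiply the two bounds and sum over the balls:
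\[
\int_M|\nabla p_r^x||\nabla p_t^y|\lesssim\omega(r,t)\int_Mp_{\kappa r}^x\,p_{\kappa t}^y=\omega(r,t)\,p_{\kappa(r+t)}(x,y).
\]

We turn to \eqref{mixed}. For any $x'$ we have $\nabla P_{\tau/2}\phi=\int\nabla p_{\tau/2}^y\,(\phi(y)-\phi(x'))\,dy$. Apply \eqref{gradprod}, and average in $x'$ against $p_\tau(x,x')$. If $r\le\tau$ and $\sigma$ is a large fixed multiple of $\tau$, then \eqref{gauss} and the triangle inequality give
\[
p_\tau(x,x')\,p_{\kappa(r+\tau/2)}(x,y)\lesssim p_\sigma(x,x')\,p_\sigma(x',y).
\]
Integrating in $x$ against $|h|$, we obtain
\begin{align*}
\int_M|\nabla h_r||\nabla P_{\tau/2}\phi|&\lesssim\omega(r,\tau/2)\iint(P_\sigma|h|)(x')\,p_\sigma(x',y)\,|\phi(y)-\phi(x')|\,dy\,dx'\\
&\le\omega(r,\tau/2)\,Q(h)\Big(\iint p_\sigma(x',y)|\phi(y)-\phi(x')|^2\,dy\,dx'\Big)^{1/2}.
\end{align*}
The last double integral equals $2\langle\phi-P_\sigma\phi,\phi\rangle\le2\sigma\|\nabla\phi\|_2^2$. Since $\int_0^\tau\omega(r,\tau/2)\,dr\lesssim1$, we get \eqref{mixed}. \qed

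\subsection{Proof of Proposition~\ref{pr:trace}}
Write $G=J+G_\tau$, where
\[
J=\int_0^\tau t^{\alpha-1}p_t\,dt,\qquad G_\tau=\int_\tau^\infty t^{\alpha-1}\big(p_t-|M|^{-1}\big)\,dt-\frac{\tau^\alpha}{\alpha|M|}.
\]
Since $f(M)=0$, we have $\iint G_\tau\,df\,df=A(f)$. Therefore
\[
F=\cE-\eps-\frac1{N^2}\sum_iG_\tau(x_i,x_i)-2\iint J\,d\mu_N\,d\mu+\iint J\,d\mu\,d\mu .
\]
Proposition~\ref{pr:heat} gives $|G_\tau(x,x)|\lesssim1+\int_\tau^1t^{-s/2-1}dt\lesssim N\eps$. Also
\begin{equation}\label{Jmu}
0\le\int J(x,y)\,d\mu(y)\le m\tau^\alpha/\alpha\lesssim\eps .
\end{equation}
This proves \eqref{tr1}.

For \eqref{tr2} we use the positivity of $\mu_N$, in the form $|f|=f+2\mu$. By \eqref{domin},
\[
Q(f)\lesssim\big\|P_\tau|f|\big\|_2\le\|f_\tau\|_2+2\sqrt m .
\]
Moreover $\tau^\alpha\|f_\tau\|_2^2\lesssim\int_\tau^{2\tau}t^{\alpha-1}\|f_{t/2}\|_2^2\,dt\le A(f)$ and $m\tau^\alpha\le\eps$.

The first bound in \eqref{tr4} follows from the upper bound in \eqref{gauss}. For the second, the lower bound gives $J\gtrsim\int_{\rho^2/2}^\tau t^{-s/2-1}dt\gtrsim\Theta$ when $\rho\le\lambda$. When $2^{l-1}\lambda<\rho\le2^l\lambda$ with $l\ge1$, it gives $\Theta\lesssim\tau^\alpha2^{-l}p_{4^l\tau}$. By \eqref{defE}, \eqref{Jmu} and \eqref{tr2},
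\[
\iint_{x\ne y}\Theta\,d|f|\,d|f|\lesssim\iint_{x\ne y}J\,d|f|\,d|f|+\tau^\alpha Q(f)^2\lesssim\cE .
\]

Estimate \eqref{spectral} follows from the spectral theorem, because $\int_\tau^\infty t^{\alpha-1}e^{-ta}\,dt\gtrsim a^{-\alpha}e^{-2\tau a}$ for $a>0$.

Finally, let $\alpha\le1$ and let $\phi$ be $1$-Lipschitz. Then $|\phi-P_\tau\phi|\lesssim\sqrt\tau$ by \eqref{gauss}. Using the spectral gap,
\[
\Big|\int\phi\,df\Big|\lesssim\|\nabla\phi\|_2\|L^{-1/2}f_\tau\|_2+\sqrt\tau\lesssim\|L^{-\alpha/2}f_\tau\|_2+\tau^{\alpha/2}\lesssim\cE^{1/2}.
\]
Taking the supremum over $\phi$ gives the bound on $\mathrm W_1$. \qed

\end{document}
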